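\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newcommand\R{{\mathbb R}}
\newcommand\eps{\varepsilon}
\newcommand\LL{{\mathcal L}}
\newcommand\WW{{\mathcal W}}
\newcommand\BB{{\mathcal B}}
\newcommand\XX{{\mathcal X}}
\newcommand\TT{{\mathcal T}}
\newcommand\KK{{\mathcal K}}
\DeclareMathOperator{\dist}{dist}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\title{Multiplicity without symmetry for normalized and nodal solutions of nonlinear Schr\"odinger equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the Dirichlet problem for $-\Delta u+\lambda u=f(u)$ on a bounded Lipschitz domain of $\R^N$, $N\ge2$, has infinitely many nodal solutions of every prescribed mass, when $f$ behaves like $L^2$-supercritical and Sobolev subcritical powers at $\pm\infty$. No symmetry is required: $f$ need not be odd or close to an odd function, and the two powers may differ. For such nonlinearities we also show that there are at least $\lambda^{1-o(1)}$ nodal solutions at every large frequency $\lambda$. In the plane, we obtain solutions with arbitrarily many nodal domains. All these solutions are built on a wheel-shaped equilibrium of positive and negative peaks, which is nondegenerate with bounds polynomial in its size.
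\end{abstract}

\section{Introduction}

We study {\em normalized} solutions of nonlinear Schr\"odinger equations whose nonlinearity is not assumed to be odd, that is, solutions of
\begin{equation}\label{nlse}
\begin{cases}
-\Delta u+\lambda u=f(u)&\text{in }\Omega\\
u=0&\text{on }\partial\Omega\\
\|u\|_{L^2(\Omega)}^2=\mu,
\end{cases}
\end{equation}
where the mass $\mu>0$ is given and the frequency $\lambda$ is unknown. We also consider the problem
\begin{equation}\label{free}
-\Delta u+\lambda u=f(u)\quad\text{in }\Omega,\qquad u=0\quad\text{on }\partial\Omega,
\end{equation}
in which $\lambda$ is given and the mass is free. In the whole paper $\Omega\subset\R^N$, $N\ge2$, is a bounded Lipschitz domain, $2^*=\frac{2N}{N-2}$ ($2^*=\infty$ if $N=2$), and
\begin{itemize}
\item[(f1)] $f\in C^1(\R)\cap C^2(\R\setminus\{0\})$, $f(0)=f'(0)=0$, and $|f''(t)|\le C(|t|^{\sigma-1}+|t|^C)$ for some $\sigma\in(0,1)$ and $C>0$;
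\item[(f2)] $tf(t)>0$ for large $|t|$, and $tf'(t)/f(t)\to p_\pm-1$ as $t\to\pm\infty$, with $p_\pm\in(2,2^*)$.
\end{itemize}
Examples are $|t|^{p-2}t+t^2$ with $3<p<2^*$, and the function equal to $a_\pm|t|^{p_\pm-2}t$ for $\pm t\ge0$, with arbitrary $a_\pm>0$. Solutions will always be bounded weak solutions in $H^1_0(\Omega)$.

Most of what is known about \eqref{nlse} concerns the odd nonlinearity $|t|^{p-2}t$. If $p>2+\frac4N$, large masses cannot be reached by positive solutions in a ball \cite{NTV}, nor by solutions of bounded Morse index in a $C^1$ domain \cite{PV}. De Coster, Dovetta, Galant and Serra \cite{DDGS} determined the masses of action ground states and nodal action ground states, and thus found normalized nodal solutions for a bounded interval of masses. Further results for small masses are in \cite{GW,PPVV,SZ}. Arbitrary masses have been obtained in rectangles \cite{PV}, in balls \cite{So}, and on compact metric graphs \cite{GW}. For a general domain, the existence of one solution of each mass is stated as an open problem in \cite{So}.

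For \eqref{free}, oddness gives infinitely many solutions \cite{AR}, and it is a classical question whether this assumption can be dropped. Perturbation methods \cite{BB,BL,St} require $f$ to be a lower order perturbation of an odd function, and put restrictions on the exponents. A different approach, for cubes, is proposed in \cite{MP}. For a general superlinear $f$ on a general domain one knows three nontrivial solutions \cite{Wa}, one of which is nodal \cite{CCN}. In singularly perturbed problems, which correspond to large $\lambda$, Bartsch and Weth \cite{BW} found three nodal solutions, with at most three nodal domains, and D'Aprile and Pistoia \cite{DP} found nodal solutions with a fixed number of peaks.

\smallskip
This leads to two questions, for a domain with no special geometry:
\begin{enumerate}
\item[1)] can one find many solutions, at given mass or at given frequency, if $f$ is far from odd?
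\item[2)] can one find solutions with many nodal domains?
\end{enumerate}
Without oddness, the Lusternik--Schnirelmann levels that produce solutions of high Morse index are not defined. As for 2), minimax methods bound the number of nodal domains from above, but not from below.

Our main result answers the first question at prescribed mass, in the whole range between the $L^2$-critical and the Sobolev exponents.

\begin{theorem}\label{thm:mass}
Assume (f1)--(f2) with $p_\pm\in\left(2+\frac4N,2^*\right)$. Then, for every $\mu>0$, problem \eqref{nlse} has infinitely many nodal solutions, with frequencies tending to $+\infty$.
\end{theorem}

The same construction gives an unbounded number of solutions at fixed frequency.

\begin{theorem}\label{thm:freq}
Assume (f1)--(f2) and let $\epsilon>0$. For every sufficiently large $\lambda$, problem \eqref{free} has at least $\lambda^{1-\epsilon}$ nodal solutions.
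\end{theorem}

In dimension two it also answers the second question. To our knowledge, the next statement is new for the pure power as well.

\begin{theorem}\label{thm:nodal}
Let $N=2$. The solutions in Theorem \ref{thm:mass} can be chosen so that their number of nodal domains tends to infinity. Under the assumptions of Theorem \ref{thm:freq}, for every large $\lambda$ problem \eqref{free} has a solution with at least $\lambda^{1/2-\epsilon}$ nodal domains.
\end{theorem}

\begin{remark}
We do not prove that \eqref{free} has infinitely many solutions for one fixed $\lambda$, so the classical question remains open in its original form. Our proofs do not cover nonlinearities depending on $x$, the $L^2$-critical exponent in Theorem \ref{thm:mass}, or $N\ge3$ in Theorem \ref{thm:nodal}.
\end{remark}

The idea is the following. For large $\lambda$, a single peak has width $\lambda^{-1/2}$ and mass about $\lambda^{-\gamma}$, with $\gamma=\frac N2-\frac2{p-2}$. The range $2+\frac4N<p<2^*$ is exactly $0<\gamma<1$. To reach a fixed mass we need about $\lambda^\gamma$ peaks. These do not fit on a segment when $\gamma>\frac12$, but they always fit in a planar region. Peaks of the same sign attract each other and peaks of opposite signs repel each other, whether or not $f$ is odd. We balance these forces on a wheel, with an outer rim under tension and with spokes and an inner rim under compression. The wheel is so rigid that the boundary only has to select its position.

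Balancing chains of equal and of alternating signs is an idea of Musso, Pacard and Wei \cite{MPW}, who used it for odd nonlinearities on $\R^N$. It was developed in \cite{AMPW}, and the nondegeneracy of such solutions is studied in \cite{AMW}. These networks have a fixed number of branches. Here the number of branches must grow so as to fill a two-dimensional region, and the main point is to exclude small eigenvalues uniformly (Proposition \ref{prop:nondeg}). The rest of the argument is a Lyapunov--Schmidt reduction in the spirit of \cite{FW}, with a growing number of peaks as in \cite{LNW} and with the boundary repulsion of \cite{NW}. Concentration was first used to prescribe the mass in \cite{PPVV}, as far as we know.

\smallskip
Section \ref{sec:peaks} describes single peaks and their interaction. The wheel is constructed in Section \ref{sec:wheel}, the reduction is carried out in Section \ref{sec:red}, and Section \ref{sec:proofs} proves Theorems \ref{thm:mass}--\ref{thm:freq}--\ref{thm:nodal}.

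\smallskip
\noindent{\bf Notation.} We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and scalar product of $H^1(\R^N)$, and $\|\cdot\|_q$ for $L^q$ norms. Functions in $H^1_0$ are extended by zero. The frequency $\lambda$ is always large, and $o(1)$ refers to $\lambda\to\infty$. Positive constants $c,C$ depend only on $N,\Omega,f$ and on an exponent $\beta$ fixed in Section \ref{sec:wheel}. The letter $P$ stands for $\lambda^C$, where $C$ may change at each occurrence.

\section{Peaks and their interaction}\label{sec:peaks}

Replacing $f(t)$ by $-f(-t)$, we may assume $p_+\ge p_-$. Decreasing $\sigma$, we may also assume $\sigma\le\frac14$ and $\sigma<p_--2$. A dilation turns \eqref{free} into
\[
-\Delta u+u=f(u)/\lambda,\qquad u\in H^1_0(\Omega_\lambda),\qquad \Omega_\lambda:=\sqrt\lambda\,\Omega .
\]
Let $G$ be the decaying fundamental solution of $-\Delta+1$, let $g:=-G'$, and let $I$ be the entire radial solution of $\Delta I=I$ with $I(0)=1$. As $r\to\infty$, the functions $G,g$ are comparable to $r^{(1-N)/2}e^{-r}$, the functions $I,I'$ are comparable to $r^{(1-N)/2}e^{r}$, and
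\begin{equation}\label{theta}
\frac{g(r)}{G(r)}\to1,\qquad \theta(r):=-\frac{g'(r)}{g(r)}=1+\frac{N-1}{2r}+O(r^{-2}).
\end{equation}

\begin{lemma}\label{lem:conv}
Let $K$ be radial and continuous, with $|K|\le e^{-(1+\nu)|x|}$ for some $\nu>0$, and set $q(K):=\int K(y)e^{y_1}dy$. Then $G*K-q(K)G$ and its gradient are $O(e^{-(1+\nu)|x|})$ for $|x|\ge1$.
\end{lemma}

\begin{proof}
On the sphere $|y|=r$, the mean of $e^{y_1}$ is $I(r)$ and the mean of $G(x-y)$ is $G(\max(|x|,r))\,I(\min(|x|,r))$. Hence
\[
(G*K)(x)-q(K)G(x)=\int_{|y|>|x|}K(y)\big(I(x)G(y)-G(x)I(y)\big)\,dy,
\]
and the asymptotics of $G$ and $I$ give both bounds.
\end{proof}

We use the following result \cite{K,We}. For $p\in(2,2^*)$, the equation $-\Delta Q+Q=Q^{p-1}$ has a unique positive radial solution $Q_p\in H^1(\R^N)$, and the kernel of $-\Delta+1-(p-1)Q_p^{p-2}$ in $H^1(\R^N)$ is spanned by $\partial_1Q_p,\dots,\partial_NQ_p$.

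\begin{proposition}\label{prop:peak}
There are numbers $A_\pm=\lambda^{\frac1{p_\pm-2}+o(1)}$ and positive radial functions $Q_\pm$ such that $U_\pm:=\pm A_\pm Q_\pm$ solve $-\Delta U+U=f(U)/\lambda$ in $\R^N$ and $\|U_\pm\|_2$ is continuous in $\lambda$. With $L_\pm:=-\Delta+1-f'(U_\pm)/\lambda$, the following holds.
\begin{itemize}
\item[(i)] $Q_\pm\ge c(1+|x|)^{-N}e^{-|x|}$, and $Q_\pm+|\nabla Q_\pm|+|D^2Q_\pm|\le Ce^{-|x|}$. Moreover, for some $\tilde q_\pm\in[c,C]$, the function $Q_\pm-\tilde q_\pm G$ and its gradient are $O(e^{-(1+\sigma)|x|})$ for $|x|\ge1$.
\item[(ii)] $\|w\|\le C\|L_\pm w\|_{H^{-1}}+C\sum_l|\langle w,\partial_lQ_\pm\rangle|$ for every $w\in H^1(\R^N)$.
\item[(iii)] There are radial solutions of $L_\pm\Phi_\pm=Q_\pm$ with $|\Phi_\pm|+|\nabla\Phi_\pm|\le Ce^{-|x|/2}$. If $p_\pm>2+\frac4N$, then $\int\Phi_\pm Q_\pm\ge c$.
\end{itemize}
\end{proposition}

\begin{proof}
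We treat the positive sign and drop the subscript. By (f2), $f(t)/t$ is eventually increasing and equals $t^{p-2+o(1)}$. Let $A$ be the large solution of $f(A)=\lambda A$. Set $f_\lambda(v):=f(Av)/f(A)$ for $v\ge0$ and $f_\lambda(v):=0$ for $v<0$. By (f2), $f_\lambda\to v^{p-1}$ in $C^1_{loc}(0,\infty)$.

Moreover $|f_\lambda'(v)|\le Cv^\sigma$ on $[0,1]$. Indeed, take $t_0$ such that $1+\sigma\le tf'/f\le C$ on $[t_0,\infty)$. If $Av\ge t_0$, then $f_\lambda(v)\le v^{1+\sigma}$ and $f_\lambda'(v)\le Cf_\lambda(v)/v$. If $Av\le t_0$, then $|f_\lambda'(v)|\le C(Av)^\sigma/\lambda$ by (f1), and $\lambda\ge cA^\sigma$. Thus $f_\lambda\to(v^+)^{p-1}$ in $C^1_{loc}(\R)$.

On the space of continuous radial functions vanishing at infinity, the maps $v\mapsto v-G*f_\lambda(v)$ therefore converge in $C^1$ on bounded sets. The derivative of the limit at $Q_p$ is an injective compact perturbation of the identity. The contraction principle gives zeros $Q$, continuous in $\lambda$ and converging uniformly to $Q_p$. They are positive by the maximum principle.

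Since $|f_\lambda(Q)|\le CQ^{1+\sigma}$, comparison gives $Q\le C_\nu e^{-\nu|x|}$ for every $\nu<1$. Applying Lemma \ref{lem:conv} twice to $K=f_\lambda(Q)$, and using the radial equation for $D^2Q$, we get (i) with $\tilde q=q(f_\lambda(Q))\to q(Q_p^{p-1})>0$. In particular $Q$ is continuous in $\lambda$ with values in $L^2$, and $Q\to Q_p$ in $H^2$.

The potentials $f_\lambda'(Q)$ converge uniformly to $(p-1)Q_p^{p-2}$. So (ii) follows from the same estimate for the limit operator, which is Fredholm with known kernel. Likewise $L$ is invertible on radial functions, and $\Phi$ converges in $H^1$ to $\Phi_p=-\frac12\big(x\cdot\nabla Q_p+\frac2{p-2}Q_p\big)$. Here $\int\Phi_pQ_p=\frac12\big(\frac N2-\frac2{p-2}\big)\|Q_p\|_2^2$. The decay of $\Phi$ follows again by comparison.
\end{proof}

Let $F$ be the $C^1$ function equal to $f(t)/\lambda$ for $|t|\le\|U_+\|_\infty+\|U_-\|_\infty+1$ and affine on the two remaining half-lines. By (f1), $|F'|\le P$ and $|F''(t)|\le P|t|^{\sigma-1}$ almost everywhere. Distinguishing whether $|b|\le|a|/2$ or not, we get, for all $a,b\in\R$,
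\begin{equation}\label{taylor}
\begin{gathered}
|F'(a)|\le P|a|^\sigma,\qquad |F'(a+b)-F'(a)|\le P|b|(|a|+|b|)^{\sigma-1},\\
|F(a+b)-F(a)-F'(a)b|\le Pb^2(|a|+|b|)^{\sigma-1}.
\end{gathered}
\end{equation}
We set $q_\pm:=A_\pm\tilde q_\pm=\lambda^{\frac1{p_\pm-2}+o(1)}$, and call $q_+$ and $-q_-$ the {\em charges} of $U_+$ and $U_-$.

\begin{lemma}\label{lem:inter}
Let $U_i,U_j$ be translates of $U_\pm$, with centers $\xi_i,\xi_j$ and charges $q_i,q_j$. For $|\xi_i-\xi_j|\ge1$,
\[
\langle U_i,U_j\rangle=q_iq_jG(\xi_i-\xi_j)+O\big(Pe^{-(1+\sigma/2)|\xi_i-\xi_j|}\big),
\]
and the gradient of the remainder with respect to the centers obeys the same bound.
\end{lemma}

\begin{proof}
The left-hand side is $(G*K)(\xi_i-\xi_j)$, where $K$ is the convolution of the two radial functions $F(U_\pm)$ involved. We have $|K|\le Pe^{-(1+\sigma/2)|x|}$ and $q(K)=q_iq_j$, so Lemma \ref{lem:conv} applies.
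\end{proof}

\section{A nondegenerate wheel}\label{sec:wheel}

Fix $\beta\in(0,\frac14)$. We call a pair of integers $(n,m)$ {\em admissible} if
\begin{equation}\label{adm}
\lambda^\beta\le n\le\lambda^{\frac12-\beta},\qquad m\text{ is even},\qquad n^{-\beta}\le1-ms\le2n^{-\beta},\quad\text{where }s:=\sin\frac\pi n .
\end{equation}
All the estimates below are uniform over admissible pairs.

Let $\rho_1,\rho_2,\rho_3>0$ satisfy the closing condition
\begin{equation}\label{close}
2\rho_2-\rho_1=ms\rho_3,
\end{equation}
and put $r_1:=\rho_1/s$, $r_2:=2\rho_2/s$, so that $r_2-r_1=m\rho_3$. In the plane $\R^2\times\{0\}\subset\R^N$, draw the two regular $n$-gons with vertices $r_ie^{2\pi\mathrm il/n}$, and join corresponding vertices by $n$ radial segments, the {\em spokes}. Divide each inner side into $2$ links of length $\rho_1$, each outer side into $4$ links of length $\rho_2$, and each spoke into $m$ links of length $\rho_3$.

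The endpoints of the links form a configuration $\xi^0=(\xi_1^0,\dots,\xi_k^0)$, which we call a {\em wheel}. All points on the outer polygon receive the charge $q_+$. Along inner sides and spokes the charges $q_+$ and $-q_-$ alternate, with $q_+$ at the vertices. The numbers of positive and negative points are
\begin{equation}\label{count}
k_+=n\Big(\frac m2+4\Big),\qquad k_-=n\Big(\frac m2+1\Big).
\end{equation}
Both are comparable to $n^2$, and together they determine $(n,m)$. For $\xi\in(\R^N)^k$ with distinct points we set
\[
W(\xi):=-\sum_{\{i,j\}\text{ link}}q_iq_jG(\xi_i-\xi_j).
\]

\begin{proposition}\label{prop:wheel}
There is a wheel $\xi^0$ that is a critical point of $W$ and satisfies
\[
cn^\beta\log\lambda\le\rho:=\rho_1\le Cn^\beta\log\lambda,\qquad \rho_2,\rho_3=\rho+O(\log\lambda).
\]
\end{proposition}

\begin{proof}
For $\rho_1\in[n^\beta,n^\beta\log^2\lambda]$ define $\rho_2$ and $\rho_3$ by
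\[
q_+g(\rho_2)=q_-g(\rho_1),\qquad g(\rho_3)=2s\,g(\rho_1).
\]
By \eqref{theta}, $\rho_2=\rho_1-\log(q_-/q_+)+o(\log\lambda)$ and $\rho_3=\rho_1+\log n+o(\log\lambda)$. Hence
\[
2\rho_2-\rho_1-ms\rho_3=(1-ms)\rho_1-\Big(\log n+2\log\frac{q_-}{q_+}\Big)+o(\log\lambda).
\]
Since $p_+\ge p_-$, the last bracket lies between $c\log\lambda$ and $C\log\lambda$. By \eqref{adm} and continuity, \eqref{close} holds for some $\rho_1$ of the stated size.

Set $T:=q_+q_-g(\rho_1)$. The derivative of the energy of a link with respect to its length is its {\em tension} $q_iq_jg$. This equals $T_1=-T$ on inner sides, $T_2=T$ on outer sides, and $T_3=-2sT$ on spokes. Forces cancel at the interior points of sides and spokes. At a vertex, the two sides exert a radial force of size $2sT$, outward on the inner polygon and inward on the outer one. The spoke cancels this force in both cases.
\end{proof}

We fix this wheel. Note that $\rho\ge\lambda^{\beta^2}$, so that $P=e^{o(\rho)}$, and that
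\begin{equation}\label{sizes}
P^{-1}e^{-\rho}\le T\le Pe^{-\rho},\qquad r_2\le Cn\rho=o(\sqrt\lambda).
\end{equation}
Links meet at angles at least $\frac\pi2-\frac\pi n$, and different spokes are at least $2\rho$ apart. So two points not joined by a link are at distance at least $\frac43\rho$.

Let $\TT$ be the tangent space at $\xi^0$ to its orbit under rigid motions. As the wheel spans a plane, $\dim\TT=3N-3$.

\begin{proposition}\label{prop:nondeg}
The kernel of $H:=D^2W(\xi^0)$ is $\TT$, and the other eigenvalues of $H$ have modulus at least $T/P$.
\end{proposition}

\begin{proof}
By invariance, $\TT\subset\ker H$. So we must show that $H$ has nullity $3N-3$ and bound its nonzero eigenvalues. A change of variables that is bounded by $P$, together with its inverse, changes these eigenvalues at most by a factor $P$.

\smallskip
{\em Step 1: reduction to the vertices.} Let $\kappa_i:=\rho_i\theta(\rho_i)=(1+o(1))\rho$. A link of type $i$ whose endpoints have relative displacement $\delta$ contributes
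\[
\frac{T_i}{\rho_i}\big(|\delta^\perp|^2-\kappa_i|\delta^\parallel|^2\big)
\]
to the form $H$, where $\delta^\parallel$ is the component along the link. On each side and spoke, write the displacement as an affine function plus a function vanishing at both ends. The two parts are $H$-orthogonal. On the second part, each component gives a multiple of the discrete Dirichlet Laplacian, with eigenvalues of modulus at least $T/P$. The affine part gives the expression above, with $\rho_i$ in the denominator replaced by the length of the whole side or spoke. These lengths are $2sr_1$, $2sr_2$ and $r_2-r_1$.

It remains to study this form in the displacements of the $2n$ vertices, which splits into Fourier modes $-\frac n2<j\le\frac n2$. In mode $j$, the displacement of the $l$-th vertex of the $i$-th polygon is $e^{2\pi\mathrm ijl/n}$ times a vector with radial component $a_i$, angular component $\mathrm ib_i$, and $N-2$ further components normal to the plane. Put
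\[
S:=\sin\frac{\pi j}n,\qquad X:=S\cos\frac\pi n,\qquad Y:=s\cos\frac{\pi j}n,\qquad D:=X^2-Y^2=S^2-s^2 .
\]
The relative displacement of the ends of a side has modulus $2|Ya_i-Xb_i|$ along the side and $2|Xa_i-Yb_i|$ across it in the plane. After division by $2nT/s$ we are left with the Hermitian extensions of the following real forms. Each normal component $(z_1,z_2)$ gives
\begin{equation}\label{normal}
S^2\Big(\frac{z_2^2}{r_2}-\frac{z_1^2}{r_1}\Big)-\frac{s^2}{r_2-r_1}(z_2-z_1)^2,
\end{equation}
and the planar components give
\begin{equation}\label{planar}
\sum_{i=1}^2\frac{(-1)^i}{r_i}\Big[(Xa_i-Yb_i)^2-\kappa_i(Ya_i-Xb_i)^2\Big]+\frac{s^2}{r_2-r_1}\Big[\kappa_3(a_2-a_1)^2-(b_2-b_1)^2\Big].
\end{equation}
These matrices have size at most $4$ and entries bounded by $P$. It is enough to find their ranks and, for each, a minor of that size with modulus at least $1/P$.

\smallskip
{\em Step 2: normal components.} The determinant of \eqref{normal} is $-S^2D/(r_1r_2)$. It has modulus at least $1/P$ if $|j|\ge2$, and vanishes if $|j|\le1$. The coefficient of $z_1^2$ always has modulus at least $1/P$. The normal components thus contribute $3(N-2)$ to the nullity.

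\smallskip
{\em Step 3: planar components, $j\ne\pm1$.} With $x_i=(a_i,b_i)$, the form \eqref{planar} reads
\[
M_1x_1\cdot x_1+M_2x_2\cdot x_2+M_3(x_2-x_1)\cdot(x_2-x_1).
\]
Since $|D|\ge s^2$, the matrices $M_i$ are invertible, with $|\det M_i|\ge1/P$. The determinant of the form is $\det M_1\det M_2\det M_3\det\big(\sum M_i^{-1}\big)$. The square of $\left(\begin{smallmatrix}X&-Y\\Y&-X\end{smallmatrix}\right)$ is $D$ times the identity, and therefore
\begin{equation}\label{compl}
\frac1{r_2-r_1}\sum_{i=1}^3M_i^{-1}=\frac1{D^2}\begin{pmatrix}X^2-\omega Y^2&(1-\omega)XY\\(1-\omega)XY&Y^2-\omega X^2\end{pmatrix}+\frac1{s^2}\begin{pmatrix}1/\kappa_3&0\\0&-1\end{pmatrix},
\end{equation}
where
\[
\omega:=\frac{r_2/\kappa_2-r_1/\kappa_1}{r_2-r_1}=\frac{1+o(1)}\rho\in(0,1).
\]
If $|j|\ge2$, then $D\ge2s^2$, $X^2>Y^2$ and $Y^2\le s^2$. The first diagonal entry of \eqref{compl} is then at least $1/(\kappa_3s^2)$, and the second is at most $-3/(4s^2)$. As they have opposite signs, the determinant has modulus at least $3/(4\kappa_3s^4)$.

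If $j=0$, then $X=0$, $Y=s$, and the variables $a$ and $b$ decouple. The form in $b$ is \eqref{normal} with $S=s$, which has rank one. For the form in $a$, the same determinant formula shows that we need a lower bound for $|\omega-1/\kappa_3|$. By \eqref{theta}, \eqref{adm} and Proposition \ref{prop:wheel},
\[
s(r_2-r_1)\Big(\omega-\frac1{\kappa_3}\Big)=\frac2{\theta(\rho_2)}-\frac1{\theta(\rho_1)}-\frac{ms}{\theta(\rho_3)}=\frac{1-ms}{\theta(\rho)}+O\Big(\frac{\log\lambda}{\rho^2}\Big)\ge\frac{n^{-\beta}}2 .
\]
So the mode $j=0$ contributes $1$ to the nullity.

\smallskip
{\em Step 4: planar components, $j=\pm1$.} Changing the sign of $b$ if $j=-1$, we may assume $X=Y$. Then \eqref{planar} equals $\sum_{i=1}^4c_iy_i^2$, where
\[
(y_1,y_2,y_3,y_4)=(a_1-b_1,\ b_2-a_2,\ a_2-a_1,\ b_1-b_2)
\]
ranges over the hyperplane $\sum y_i=0$, and
\[
c_1=\frac{X^2(\kappa_1-1)}{r_1},\quad c_2=-\frac{X^2(\kappa_2-1)}{r_2},\quad c_3=\frac{s^2\kappa_3}{r_2-r_1},\quad c_4=-\frac{s^2}{r_2-r_1}.
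\]
In the coordinates $y_1,y_2,y_3$ the determinant is $c_1c_2c_3c_4\sum c_i^{-1}$, and $\sum c_i^{-1}=c_4^{-1}(1+O(1/\rho))$. Hence \eqref{planar} has rank three, with the required bound, and each of the two modes contributes $1$ to the nullity. The total is $3(N-2)+3$.
\end{proof}

\section{The reduced functional}\label{sec:red}

We set
\[
\eps:=e^{-\rho/2},\qquad\tau:=\frac\sigma9,\qquad d:=\Big(\frac12+\tau\Big)\rho .
\]
Let $\XX$ be the open set of configurations $\xi$ that lie at distance less than $1$ from a rigid image of $\xi^0$ and satisfy $\dist(\xi_i,\R^N\setminus\Omega_\lambda)>d-1$ for all $i$. For $\xi\in\XX$, let $U_i:=U_\pm(\cdot-\xi_i)$, according to the sign of $q_i$, and let $U:=\sum U_i$. Let $V$ be the orthogonal projection of $U$ onto $H^1_0(\Omega_\lambda)$ in $H^1(\R^N)$, and put
\[
h:=U-V,\qquad\psi_i:=V-U_i,\qquad R:=\sum_iF(U_i)-F(V),\qquad\bar\mu:=\sum_i\|U_i\|_2^2 .
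\]
Since $U_\pm\in H^3$, the map $\xi\mapsto V$ is of class $C^2$, with derivatives bounded by $P$. From now on $\partial$ denotes a derivative with respect to a coordinate of $\xi$. As $k\le P$ and $|\Omega_\lambda|\le P$, sums over peaks and integrations over $\Omega_\lambda$ cost only a factor $P$.

\begin{lemma}\label{lem:approx}
There is $C_0$ such that the balls $B_i:=B(\xi_i,\frac\rho2-C_0\log\lambda)$ are disjoint and the following holds.
\begin{itemize}
\item[(i)] $\|h\|+\|\partial h\|+\|h\|_\infty+\|\partial h\|_\infty\le Pe^{-d}$.
\item[(ii)] In $B_i$, with $r=|x-\xi_i|$, we have
\[
|\psi_i|+|\partial\psi_i|+\sum_{j\ne i}|U_j|\le P\eps^2e^r,\qquad|\psi_i|\le\tfrac12|U_i|,\qquad|\partial V|\le P|V|.
\]
Outside $\bigcup B_i$, the functions $U_j,\partial U_j,V,\partial V$ are bounded by $P\eps$.
\item[(iii)] $|R|+|\partial R|\le P\eps^{1+\sigma}$, and $\|V\|_2^2-\bar\mu$ and its $\xi$-derivatives are $O(P\eps^2)$.
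\end{itemize}
\end{lemma}

\begin{proof}
The function $h$ has the least norm among those equal to $U$ outside $\Omega_\lambda$, and it solves $\Delta h=h$ in $\Omega_\lambda$. The same holds for $\partial h$ and $\partial U$. So (i) follows by cutting off each peak at distance $d-2$ from its center, and from the maximum principle.

Comparison with $I$ in $B(\xi_i,\rho/2)$ gives $|h|+|\partial h|\le P\eps\,I(r)/I(\rho/2)\le P\eps^2e^r$. The same bound holds for $U_j$ and $\partial U_j$, $j\ne i$, because $|\xi_i-\xi_j|\ge\rho-C\log\lambda$. Since $P^{-1}e^{-r}\le|U_i|\le Pe^{-r}$ and $\eps^2e^{2r}\le\lambda^{-2C_0}$ in $B_i$, a large $C_0$ gives (ii).

By \eqref{taylor} and (ii), in $B_i$ we have
\[
|F(V)-F(U_i)|+|\partial(F(V)-F(U_i))|\le P\eps^2e^{(1-\sigma)r}\le P\eps^{1+\sigma}.
\]
All other terms of $R$ and $\partial R$ are $O(P\eps^{1+\sigma})$ by the first inequality in \eqref{taylor}. For the mass, expand $V=U_i+\psi_i$ in $B_i$, where $(|U_i|+|\partial U_i|)(|\psi_i|+|\partial\psi_i|)\le P\eps^2$, and use $\int_{B_i}U_i\,\partial U_i=0$.
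\end{proof}

Let $\mathcal F$ be the primitive of $F$ vanishing at $0$, and $J(u):=\frac12\|u\|^2-\int\mathcal F(u)$. On $H^1_0(\Omega_\lambda)\times\R$ consider
\[
\LL(u,t):=J(u)+\frac t2\big(\|u\|_2^2-\bar\mu\big),
\]
whose critical points solve
\begin{equation}\label{scaled}
-\Delta u+(1+t)u=F(u),\qquad\|u\|_2^2=\bar\mu .
\end{equation}
Whenever we use $\LL$ we assume $p_\pm>2+\frac4N$. For the fixed frequency problem one works with $J$ instead, deleting the variable $t$ and the mass condition from all that follows. The restriction on $p_\pm$ is then not needed.

By \eqref{taylor} and the embedding $H^1\subset L^{2+\sigma}$, the second derivative $\LL''$ is $\sigma$-H\"older continuous on sets of diameter one, with constant $P$. Put $v:=(V,0)$ and let $\KK$ be the span of the vectors $\partial v$. Their Gram matrix is diagonal up to $O(P\eps)$, with diagonal entries in $[c,P]$. For $\phi\in H^1_0(\Omega_\lambda)$ we have $J'(V)\phi=\int R\phi$ and $J''(V)[\partial V,\phi]=\int\partial R\,\phi$. So Lemma \ref{lem:approx}(iii) gives
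\begin{equation}\label{small}
\|\LL'(v)\|+\|\LL''(v)\partial v\|\le P\eps^{1+\sigma}.
\end{equation}

\begin{lemma}\label{lem:linear}
The compression of $\LL''(v)$ to $\KK^\perp$ is invertible, and its inverse has norm at most $P$.
\end{lemma}\begin{proof}
Let $L:=-\Delta+1-F'(V)$ and $(\phi,t)\in\KK^\perp$. Take translates $\chi_i$ of a radial cut-off, equal to $1$ on $B(\xi_i,\rho/8)$, supported in $B(\xi_i,\rho/4)$, and with $|\nabla\chi_i|+|\Delta\chi_i|\le C/\rho$. Put $\chi_0:=1-\sum_{i\ge1}\chi_i$. Up to $O(e^{-c\rho})$, the potential $F'(V)$ equals $F'(U_i)$ on the support of $\chi_i$ and vanishes on that of $\chi_0$. Also, $\langle\phi,\partial U_i\rangle=0$ implies $|\langle\chi_i\phi,\partial U_i\rangle|\le e^{-c\rho}\|\phi\|$.

Apply Proposition \ref{prop:peak}(ii) to $\chi_i\phi$, $i\ge1$, and the coercivity of $-\Delta+1$ to $\chi_0\phi$. The supports of the $\chi_i$, $i\ge1$, are disjoint, so by duality $\sum\|\chi_iL\phi\|_{H^{-1}}^2\le C\|L\phi\|_{H^{-1}}^2$. The squared norms of the commutators $[\Delta,\chi_i]\phi$ add up to at most $C\rho^{-2}\|\phi\|^2$. Summing the squares of the local estimates and absorbing the small terms, we obtain
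\begin{equation}\label{coerc}
\|\phi\|\le C\|L\phi\|_{H^{-1}}.
\end{equation}
Now $\LL''(v)(\phi,t)=(L\phi+tV,\int V\phi)$. Let $\Phi:=\sum_{i\ge1}\pm A_\pm\chi_i\Phi_\pm(\cdot-\xi_i)$, with the sign of $q_i$ in the $i$-th term. By Proposition \ref{prop:peak}(iii), $\|L\Phi-V\|_{H^{-1}}\le e^{-c\rho}$, $\|\Phi\|\le P$ and $\int V\Phi\ge1$. Testing $L\phi+tV$ against $\Phi$ gives
\[
|t|\le P\|\LL''(v)(\phi,t)\|+e^{-c\rho}\|\phi\|.
\]
Together with \eqref{coerc}, this yields $\|(\phi,t)\|\le P\|\LL''(v)(\phi,t)\|$. By \eqref{small} and symmetry, the component of $\LL''(v)(\phi,t)$ along $\KK$ is at most $P\eps\|(\phi,t)\|$. So the compression is bounded below by $1/P$. Being self-adjoint, it is invertible.
\end{proof}

The effect of the boundary is measured by $\BB(\xi):=\frac12\|h\|^2$.

\begin{proposition}\label{prop:red}
There is a $C^1$ map $\xi\mapsto w=(\phi,t)$ on $\XX$, with $\|w\|\le P\eps^{1+\sigma}$, such that $v+w$ is a critical point of $\LL$ whenever $\xi$ is a critical point of $\WW(\xi):=\LL(v+w)$. Moreover,
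\begin{equation}\label{expansion}
\WW=\sum_iJ(U_i)+W+\BB+O\big(e^{-(1+3\tau)\rho}\big)\qquad\text{in }C^1(\XX).
\end{equation}
\end{proposition}

\begin{proof}
{\em Step 1: construction of $w$.} By \eqref{small}, Lemma \ref{lem:linear} and the contraction principle, there is a unique $w\in\KK^\perp$ in a ball of radius $1/P$ such that $\nabla\LL(v+w)\in\KK$. It satisfies $\|w\|\le P\eps^{1+\sigma}$, and it is $C^1$ in $\xi$ by the implicit function theorem. Write $\nabla\LL(v+w)=\sum_\alpha c_\alpha\partial_\alpha v$, where $|c_\alpha|\le P\eps^{1+\sigma}$. Differentiating $\langle w,\partial_\alpha v\rangle=0$, we find
\begin{equation}\label{grad}
\partial\WW=\sum_\alpha c_\alpha\big(\langle\partial_\alpha v,\partial v\rangle-\langle\partial\partial_\alpha v,w\rangle\big).
\end{equation}
The matrix in brackets is invertible, so $\nabla\WW=0$ forces all the $c_\alpha$ to vanish.

\smallskip
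{\em Step 2: $\WW=J(V)+O(P\eps^{2+\sigma})$ in $C^1$.} For the values, this follows from Taylor's formula and \eqref{small}. By \eqref{grad}, $\partial\WW=\LL'(v+w)\partial v+O(P\eps^{2+2\sigma})$, and
\[
\LL'(v+w)\partial v-\partial J(V)=\LL''(v)[w,\partial v]+t\int\phi\,\partial V-\int\big(F(V+\phi)-F(V)-F'(V)\phi\big)\partial V .
\]
The first two terms are $O(P\eps^{2+2\sigma})$. By \eqref{taylor} and Lemma \ref{lem:approx}(ii), the last integrand is at most $P\phi^2$ in the balls $B_i$ and at most $P\eps|\phi|^{1+\sigma}$ elsewhere. Its integral is therefore $O(P\eps^{2+\sigma})$.

\smallskip
{\em Step 3: expansion of $J(V)$.} In this step, $\approx$ means equality up to $O(P\eps^{2+\sigma})$. In $B_i$,
\[
|\mathcal F(V)-\mathcal F(U_i)-F(U_i)\psi_i|\le P\eps^4e^{(2-\sigma)r}\le P\eps^{2+\sigma},
\]
while $|\mathcal F(V)|\le P\eps^{2+\sigma}$ outside the balls. In $\R^N\setminus B_i$ we have $|\mathcal F(U_i)|\le P\eps^2e^{-\sigma r}$, and
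\begin{equation}\label{tail}
\big(|F(U_i)|+|\partial F(U_i)|\big)|\psi_i|\le P\eps^2e^{-\sigma r},
\end{equation}
because $\psi_i=\sum_{j\ne i}U_j-h$ and $e^{-r}e^{-|x-\xi_j|}\le P\eps^2$. Consequently
\[
\int\mathcal F(V)\approx\sum_i\Big(\int_{\R^N}\mathcal F(U_i)+\langle U_i,\psi_i\rangle\Big)=\sum_i\int_{\R^N}\mathcal F(U_i)+2\sum_{i<j}\langle U_i,U_j\rangle-\|h\|^2 .
\]
Since $\|V\|^2=\|U\|^2-\|h\|^2$, we get
\begin{equation}\label{JV}
J(V)\approx\sum_iJ(U_i)-\sum_{i<j}\langle U_i,U_j\rangle+\BB .
\end{equation}
Next let $\partial$ be a derivative with respect to $\xi_i$, so that $\partial J(V)=\int R\,\partial V$. Outside the balls, the integrand is $O(P\eps^{2+\sigma})$. In any $B_j$, \eqref{taylor} and Lemma \ref{lem:approx}(ii) give
\[
|R\,\partial V+F'(U_j)\psi_j\,\partial U_j|\le P\eps^4e^{(2-\sigma)r}+P\eps^{2+2\sigma}e^{\sigma r}\le P\eps^{2+\sigma}.
\]
As $\partial U_j=0$ for $j\ne i$, using \eqref{tail} we obtain
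\[
\partial J(V)\approx-\int_{\R^N}\partial F(U_i)\,\psi_i=-\sum_{j\ne i}\partial\langle U_i,U_j\rangle+\langle\partial U,h\rangle .
\]
Here $\langle\partial U,h\rangle=\langle\partial h,h\rangle=\partial\BB$, so \eqref{JV} holds in $C^1$. Finally apply Lemma \ref{lem:inter}. Pairs that are not links contribute $O(Pe^{-4\rho/3})$, and \eqref{expansion} follows because $3\tau<\min(\sigma/2,1/3)$.
\end{proof}

\begin{lemma}\label{lem:bdry}
On $\XX$ we have $\BB+|\nabla\BB|\le Pe^{-2d}$. If $\min_i\dist(\xi_i,\partial\Omega_\lambda)=d$, then $\BB(\xi)\ge e^{-2d}/P$.
\end{lemma}

\begin{proof}
The upper bound is Lemma \ref{lem:approx}(i). Suppose that $|x_0-\xi_i|=d$ for some $x_0\in\partial\Omega_\lambda$. Three points at mutual distances at least $(1-o(1))\rho$ do not fit in a ball of radius $(\frac12+2\tau)\rho$, since $\frac12+2\tau<1/\sqrt3$. So at most one other center $\xi_j$ lies that close to $x_0$. On $B(x_0,1)$, the remaining peaks and their gradients are $O(Pe^{-d-\tau\rho})$.

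Let $e_i,e_j$ be the unit vectors pointing from $\xi_i,\xi_j$ to $x_0$. Both centers are at distance between $d$ and $d+\tau\rho$ from $x_0$, so $|e_i-e_j|\ge1$. By Proposition \ref{prop:peak}(i), $\nabla U_i=-(e_i+o(1))U_i$ on $B(x_0,1)$, and likewise for $U_j$. The linear map $(a,b)\mapsto(a+b,ae_i+be_j)$ is bounded below by a positive constant. Hence, whether or not $\xi_j$ is present,
\[
|U|+|\nabla U|\ge c|U_i|-Pe^{-d-\tau\rho}\ge e^{-d}/P\qquad\text{on }B(x_0,1).
\]
Almost everywhere outside $\Omega_\lambda$ we have $h=U$ and $\nabla h=\nabla U$. Since $\Omega$ is Lipschitz, $|B(x_0,1)\setminus\Omega_\lambda|\ge c$, and the lower bound follows.
\end{proof}

\section{Proof of Theorems \ref{thm:mass}--\ref{thm:freq}--\ref{thm:nodal}}\label{sec:proofs}

The three theorems follow from the next existence result.

\begin{proposition}\label{prop:exist}
Let $\lambda$ be large and $(n,m)$ admissible.
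\begin{itemize}
\item[(i)] There are $\xi\in\XX$ and a solution $u\in H^1_0(\Omega_\lambda)$ of $-\Delta u+u=f(u)/\lambda$ with $\|u-U\|_\infty\le P\eps$.
\item[(ii)] If $p_\pm>2+\frac4N$, there are $\xi\in\XX$, $|t|\le P\eps$ and a solution $u\in H^1_0(\Omega_\lambda)$ of $-\Delta u+(1+t)u=f(u)/\lambda$ with $\|u\|_2^2=\bar\mu$ and $\|u-U\|_\infty\le P\eps$.
\end{itemize}
\end{proposition}

\begin{proof}
We prove (ii). Part (i) is the same argument without the variable $t$.

\smallskip
{\em Step 1: coordinates.} Let $\mathcal G$ be the group of rigid motions, with any Riemannian metric. By Proposition \ref{prop:nondeg}, $\TT^\perp=E^-\oplus E^+$, where $\pm H\ge T/P$ on $E^\pm$. Put $\delta:=e^{-3\tau\rho/2}$, and consider the configurations
\[
\xi=\Gamma(\xi^0+y+z),\qquad\Gamma\in\mathcal G,\quad y\in E^-,\quad z\in E^+,\quad|y|,|z|\le\delta .
\]
This parametrization is a submersion. Indeed, translations, rotations in the plane of the wheel and tilts of this plane, applied to $\xi^0$, parametrize $\TT$ with a bounded inverse. Replacing $\xi^0$ by $\xi^0+y+z$ changes this linear map by $O(\delta)$. So it suffices to find a critical point of $\WW$ as a function of $(\Gamma,y,z)$.

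Let $\mathcal D$ be the compact set of those $(\Gamma,y,z)$ for which $\dist(\xi_i,\R^N\setminus\Omega_\lambda)\ge d$ for all $i$. The function $W$ is invariant under $\mathcal G$, and its second and third derivatives near $\xi^0$ are bounded by $PT$. By \eqref{sizes}, \eqref{expansion} and Lemma \ref{lem:bdry}, on $\mathcal D$ we have
\begin{align}
\nabla_{(y,z)}\WW&=H(y+z)+O\big(PTe^{-2\tau\rho}\big),\label{force}\\
\WW&=\text{const}+\BB+O\big(Pe^{-(1+3\tau)\rho}\big).\label{level}
\end{align}

\smallskip
{\em Step 2: existence of a critical point.} Suppose that $\WW$ has no critical point in $\mathcal D$. Take a smooth vector field, uniformly close to $-\nabla\WW$ on $\mathcal D$, along which $\WW$ decreases at a rate bounded below. Every trajectory then leaves $\mathcal D$ in finite time. The error in \eqref{force} is much smaller than $T\delta/P$. So, if the field is close enough to $-\nabla\WW$, then $|y|$ strictly increases where $|y|=\delta$, and $|z|$ strictly decreases where $|z|=\delta$.

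Fix $x_*\in\Omega$ and let $\Gamma_0$ be the translation by $\sqrt\lambda\,x_*$. By \eqref{sizes}, the configurations $(\Gamma_0,y,0)$ are at distance at least $c\sqrt\lambda$ from the boundary. For them $\BB\le e^{-c\sqrt\lambda}$, as in Lemma \ref{lem:approx}(i). On the other hand, $\BB\ge e^{-(1+2\tau)\rho}/P$ at the points of $\mathcal D$ where the distance from the boundary equals $d$. Since $\rho=o(\sqrt\lambda)$, \eqref{level} shows that trajectories starting from $(\Gamma_0,y,0)$ never reach such points.

These trajectories must therefore leave $\mathcal D$ through $|y|=\delta$, and they do so transversally. The $y$-component of the exit point is then a continuous retraction of the ball $\{|y|\le\delta\}$ onto its boundary, which is impossible. By Proposition \ref{prop:red}, we obtain a solution $(u,t)=(V+\phi,t)$ of \eqref{scaled}.

\smallskip
{\em Step 3: removal of the truncation.} The function $\phi$ solves $-\Delta\phi+\phi=F(u)-F(V)-R-tu$. The right-hand side is bounded by $P|\phi|+P\eps^{1+\sigma}$. Thus $|\phi|$, extended by zero, satisfies $-\Delta|\phi|\le P|\phi|+P\eps^{1+\sigma}$ in $\R^N$. The local boundedness estimate for subsolutions, on balls of radius $1/P$, gives $\|\phi\|_\infty\le P\eps^{1+\sigma}$. With Lemma \ref{lem:approx}(i) we get $\|u-U\|_\infty\le P\eps$, and so $F(u)=f(u)/\lambda$.
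\end{proof}

These solutions are nodal. More precisely, Lemma \ref{lem:approx}(ii) gives
\begin{equation}\label{parts}
\|u^\pm\|_2^2=k_\pm\|U_\pm\|_2^2+o(1)
\end{equation}
for their positive and negative parts.

\begin{proof}[Proof of Theorem \ref{thm:mass}]
Let $\gamma:=\frac N2-\frac2{p_--2}\in(0,1)$ and choose $\beta$ with $2\beta<\gamma<1-2\beta$. For each large $n$, fix an even $m$ satisfying the last condition in \eqref{adm}. The pair $(n,m)$ is admissible for all $\lambda\in[n^{2/(1-2\beta)},n^{1/\beta}]$. On this interval the function
\[
\lambda^{-N/2}\bar\mu=\lambda^{-N/2}\big(k_+\|U_+\|_2^2+k_-\|U_-\|_2^2\big)=n^2\lambda^{-\gamma+o(1)}
\]
is continuous. As $n\to\infty$, it tends to $+\infty$ at the left endpoint and to $0$ at the right endpoint. So it equals $\mu$ at some $\lambda=\lambda_n$.

Let $(u,t)$ be given by Proposition \ref{prop:exist}(ii) for this value of $\lambda$. Then $x\mapsto u(\sqrt{\lambda_n}\,x)$ is a nodal solution of \eqref{nlse} with mass $\mu$, and its frequency $\lambda_n(1+t)$ tends to $+\infty$.
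\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:freq}]
By Proposition \ref{prop:exist}(i) and a dilation, each admissible pair gives a nodal solution of \eqref{free}. By \eqref{count} and \eqref{parts}, different pairs give different solutions. Each $n$ comes with at least $cn^{1-\beta}$ values of $m$, so there are at least $c\lambda^{(1/2-\beta)(2-\beta)}\ge\lambda^{1-3\beta}$ admissible pairs. It suffices to take $3\beta<\epsilon$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:nodal}]
Let $N=2$ and let $u$ be a solution given by Proposition \ref{prop:exist}, with $t=0$ in case (i). We show that $u$ has at least $m-39$ nodal domains. Since $m\sim n/\pi$, this gives the first claim. The second follows by taking $\beta<\epsilon$ and $n=\lfloor\lambda^{1/2-\beta}\rfloor$.

After a rigid motion, $|\xi-\xi^0|<1$. The outer polygon lies in $\Omega_\lambda$, because each of its points is within $\rho_2/2+1<d-1$ of a peak. The components of $\partial\Omega_\lambda$ have diameter at least $c\sqrt\lambda$, so by \eqref{sizes} the region enclosed by the polygon lies in $\Omega_\lambda$ too.

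For $20\le l\le m-20$, let $\mathcal C_l$ be the circle of radius $r_1+l\rho_3$. It passes through one point of $\xi^0$ on each spoke, and all these points have the sign $(-1)^l$. Fix $x\in\mathcal C_l$, and let $a$ be its distance from the nearest of the corresponding peaks. Then $a\le2.1\rho$. Every other peak is at distance at least $\sqrt{a^2+\rho^2}-o(\rho)\ge a+\rho/5$ from $x$. Hence
\begin{equation}\label{sign}
(-1)^lU(x)\ge e^{-a}/P .
\end{equation}
We claim that $\zeta:=u-U$ satisfies $|\zeta(x)|\le e^{-c\rho}e^{-a}$. This is clear if $a\le\rho/10$, since $\|\zeta\|_\infty\le P\eps$. Otherwise $x$ belongs to
\[
\mathcal O:=B(x,10\rho)\setminus\bigcup_j\overline{B(\xi_j,\rho/10)}\subset\Omega_\lambda .
\]
In $\mathcal O$ the functions $u$ and $U_j$ are bounded by $Pe^{-\rho/10}$. By \eqref{taylor} it follows that, for some $\eta\le Pe^{-\sigma\rho/10}$,
\[
|-\Delta\zeta+\zeta|=\Big|F(u)-tu-\sum_jF(U_j)\Big|\le\eta|\zeta|+\eta\sum_je^{-|\cdot-\xi_j|}\qquad\text{in }\mathcal O .
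\]
The function
\[
\Psi:=e^{-\sigma\rho/20}\sum_je^{-(1-\sigma/100)|\cdot-\xi_j|}+\frac{I(|\cdot-x|/2)}{I(5\rho)}
\]
satisfies $(-\Delta+1-\eta)\Psi\ge\eta\sum_je^{-|\cdot-\xi_j|}$ in $\mathcal O$, and $\Psi\ge\|\zeta\|_\infty$ on $\partial\mathcal O$. By the maximum principle,
\[
|\zeta(x)|\le\Psi(x)\le Pe^{-\sigma\rho/20+\sigma a/100}e^{-a}+Pe^{-5\rho},
\]
which proves the claim.

With \eqref{sign}, we conclude that $(-1)^lu>0$ on $\mathcal C_l$. These $m-39$ concentric circles carry alternating signs, so they lie in different nodal domains.
\end{proof}

\begin{thebibliography}{99}
\small
\bibitem{AR} A. Ambrosetti, P.H. Rabinowitz, Dual variational methods in critical point theory and applications, J. Funct. Anal. 14 (1973), 349--381.
\bibitem{AMPW} W. Ao, M. Musso, F. Pacard, J. Wei, Solutions without any symmetry for semilinear elliptic problems, J. Funct. Anal. 270 (2016), 884--956.
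\bibitem{AMW} W. Ao, M. Musso, J. Wei, Nondegeneracy of nonradial sign-changing solutions to the nonlinear Schr\"odinger equation, Bull. Soc. Math. France 147 (2019), 1--48.
\bibitem{BB} A. Bahri, H. Berestycki, A perturbation method in critical point theory and applications, Trans. Amer. Math. Soc. 267 (1981), 1--32.
\bibitem{BL} A. Bahri, P.-L. Lions, Morse index of some min-max critical points. I. Application to multiplicity results, Comm. Pure Appl. Math. 41 (1988), 1027--1037.
\bibitem{BW} T. Bartsch, T. Weth, Three nodal solutions of singularly perturbed elliptic equations on domains without topology, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 22 (2005), 259--281.
\bibitem{CCN} A. Castro, J. Cossio, J.M. Neuberger, A sign-changing solution for a superlinear Dirichlet problem, Rocky Mountain J. Math. 27 (1997), 1041--1053.
\bibitem{DP} T. D'Aprile, A. Pistoia, Nodal solutions for some singularly perturbed Dirichlet problems, Trans. Amer. Math. Soc. 363 (2011), 3601--3620.
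\bibitem{DDGS} C. De Coster, S. Dovetta, D. Galant, E. Serra, An action approach to nodal and least energy normalized solutions for nonlinear Schr\"odinger equations, arXiv:2411.10317.
\bibitem{FW} A. Floer, A. Weinstein, Nonspreading wave packets for the cubic Schr\"odinger equation with a bounded potential, J. Funct. Anal. 69 (1986), 397--408.
\bibitem{GW} D. Galant, T. Weth, Normalized solutions of Nehari--Pankov type to mass-supercritical indefinite variational problems, arXiv:2601.10941.
\bibitem{K} M.K. Kwong, Uniqueness of positive solutions of $\Delta u-u+u^p=0$ in $\R^n$, Arch. Rational Mech. Anal. 105 (1989), 243--266.
\bibitem{LNW} F.-H. Lin, W.-M. Ni, J. Wei, On the number of interior peak solutions for a singularly perturbed Neumann problem, Comm. Pure Appl. Math. 60 (2007), 252--281.
\bibitem{MP} R. Molle, D. Passaseo, Infinitely many solutions for elliptic equations with non-symmetric nonlinearities, Calc. Var. Partial Differential Equations 61 (2022).
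\bibitem{MPW} M. Musso, F. Pacard, J. Wei, Finite-energy sign-changing solutions with dihedral symmetry for the stationary nonlinear Schr\"odinger equation, J. Eur. Math. Soc. 14 (2012), 1923--1953.
\bibitem{NW} W.-M. Ni, J. Wei, On the location and profile of spike-layer solutions to singularly perturbed semilinear Dirichlet problems, Comm. Pure Appl. Math. 48 (1995), 731--768.
\bibitem{NTV} B. Noris, H. Tavares, G. Verzini, Existence and orbital stability of the ground states with prescribed mass for the $L^2$-critical and supercritical NLS on bounded domains, Anal. PDE 7 (2014), 1807--1838.
\bibitem{PPVV} B. Pellacci, A. Pistoia, G. Vaira, G. Verzini, Normalized concentrating solutions to nonlinear elliptic problems, J. Differential Equations 275 (2021), 882--919.
\bibitem{PV} D. Pierotti, G. Verzini, Normalized bound states for the nonlinear Schr\"odinger equation in bounded domains, Calc. Var. Partial Differential Equations 56 (2017), no. 133.
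\bibitem{So} N. Soave, Normalized solutions to the NLS equation in the ball for any prescribed mass, arXiv:2609.15141.
\bibitem{SZ} L. Song, W. Zou, Sign-changing prescribed mass solutions with large energy for $L^2$-supercritical NLS on bounded domains and compact metric graphs, arXiv:2603.16730.
\bibitem{St} M. Struwe, Infinitely many critical points for functionals which are not even and applications to superlinear boundary value problems, Manuscripta Math. 32 (1980), 335--364.
\bibitem{Wa} Z.-Q. Wang, On a superlinear elliptic equation, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 8 (1991), 43--57.
\bibitem{We} M.I. Weinstein, Modulational stability of ground states of nonlinear Schr\"odinger equations, SIAM J. Math. Anal. 16 (1985), 472--491.
\end{thebibliography}

\end{document}
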